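\documentclass[a4paper,aps,pra]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}

\begin{document}

\title{Optimal resource states for tridirectional and multidirectional quantum teleportation in continuous variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study teleportation networks in which the scenario (cyclic transfer, pairwise exchange, or transfer of two states to one participant) is chosen after the resource has been distributed. The most accurate known three-party scheme uses twelve oscillators with squeezed variance $v$ and has error $2v$. We construct a six-node cluster state that realizes all the scenarios with error at most $(3+3\sqrt6/2)^{1/2}v\approx2.58v$, and prove that the number of nodes and the error for that number are both minimal among linear protocols. At equal mean photon number this state is more accurate than the twelve-node scheme in every scenario, once the latter uses at least 5~dB of squeezing. For $N$ participants and $M$ oscillators we prove that the error is at least $4v/\bigl(1+\sqrt{M/(2N(N-1))}\bigr)$, and we attain this bound exactly with an infinite family of cluster states. Four nodes per participant give error $4v$ for every $N$. If every cyclic order must be available with $m$ nodes per participant, the optimal error is of order $v\log N/\log m$ for $\log_2^2N\le m\le N$.
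\end{abstract}
\maketitle

\section{Introduction}

Quantum teleportation moves an unknown state between two participants by means of entanglement and classical messages \cite{Bennett}. In continuous variables it is deterministic, but finite squeezing adds noise to the output \cite{Vaidman,BK}. In a network there is a further difficulty: the entangled resource may have to be distributed before anyone knows who will send to whom.

Nesterova and Korolev \cite{NK} posed this problem for three participants. Their tridirectional quantum teleportation (TQT) protocol offers three scenarios: cyclic transfer in either direction, exchange between any two participants, and transfer of two states to the third participant. They compared three resources made of oscillators with squeezed variance $v$. A twelve-node cluster gives error variances $5v$ and $3v$ in the two quadratures. Three three-node clusters of weight $g$ give $(2+g^{-2})v$ and $(1+g^2)v$. Six two-node clusters give $2v$ in both quadratures and were found to be the best of the three. That comparison leaves open how many oscillators are necessary and what other resources can achieve.

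Related questions have been studied for a single transmitted state. Van Loock and Braunstein introduced a network with one mode per participant \cite{vLB}, and Adesso and Illuminati optimized it over permutation-symmetric states \cite{AI}. The extraction of entangled pairs from Gaussian graph states was examined in \cite{SP,CGP}. For qubits, Bravyi, Sharma, Szegedy and de Wolf \cite{BSSW} showed that creating Bell pairs along an arbitrary perfect matching takes between $\Omega(\log\log N)$ and $O(\log N)$ qubits per participant; see \cite{Ascoli} for recent progress with one qubit each. Those qubit results concern exact conversion and do not address squeezing noise.

In this work we optimize over all resources obtained from equally squeezed oscillators with a passive interferometer. We show that TQT needs exactly six oscillators and find the best six-node state. We also give a nine-node scheme that is more accurate than the nine-node scheme of \cite{NK}.

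We then pass to $N$ participants, for whom the best scheme of \cite{NK} would need $2N(N-1)$ oscillators. We derive a trade-off between the error and the number of oscillators, and attain it with an infinite family of states whose first member is that scheme. Finally, we determine the growth of the error when all cyclic orders are required. In all our protocols the participants use only passive optics, homodyne detectors and displacements.

\section{Tridirectional teleportation protocol on a six-node cluster state}

\subsection{Protocols and their errors}\label{sec:model}

We use $[x,y]=i/2$ and omit hats on operators. The resource is made from $M$ independent oscillators with $\langle\delta y_s^2\rangle=v$ by an interferometer with unitary matrix $U$:
\begin{equation}\label{resource}
\vec a=\vec X+i\vec Y=U(\vec x_s+i\vec y_s).
\end{equation}
A cluster state with adjacency matrix $A$ corresponds to $U=(I+iA)(I+A^2)^{-1/2}$. The $M$ modes, called nodes, are shared out before the scenario is known.

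In a \emph{linear protocol}, each participant applies a Gaussian unitary to their own nodes and inputs and measures some modes by homodyne detection. The output modes are then displaced by linear functions of all the photocurrents. The settings depend only on the scenario. As in \cite{NK}, the gain is one and the antisqueezed quadratures must cancel. For the $k$th transmitted state we thus require
\begin{equation}\label{inout}
x_{out,k}=x_{in,k}+u_k,\qquad y_{out,k}=y_{in,k}+w_k,
\end{equation}
where $u_k,w_k$ are real combinations of the components of $\vec y_s$. We say that the errors are $(e_x,e_y)$ if the variances of $u_k,w_k$ are $e_xv,e_yv$. We put
\begin{equation}
\varepsilon_k=\sqrt{e_xe_y},
\end{equation}
and let $\varepsilon$ be the largest $\varepsilon_k$ over all transmitted states and all required scenarios. The geometric mean is natural because squeezing the input and unsqueezing the output changes $e_x/e_y$ at will. A lower bound on $\varepsilon$ is also a lower bound on the largest error variance.

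We write $f\simeq f'$ if $f-f'$ is a combination of measured quadratures, so that a displacement removes the difference. Suppose that nodes $b$ and $d$ of two participants obey
\begin{equation}\label{link}
b-d^\dagger\simeq u+iw.
\end{equation}
The owner of $d$ can measure the commuting real and imaginary parts of $a_{in}-d^\dagger$ with a symmetric beam splitter and two homodyne detectors. Then $b\simeq a_{in}+u+iw$, which is ordinary teleportation \cite{BK}. The conjugate of (\ref{link}) gives teleportation in the opposite direction with the same errors. We call (\ref{link}) a \emph{link}.

\subsection{Generation of the resource state}

We use graphs with $A^2=I$, which are familiar from frequency-comb cluster states \cite{MFP}, and shift the phase of every node by $-\pi/4$. Then $U$ equals $1$ on the eigenspace $A=1$ and $-i$ on the eigenspace $A=-1$, so
\begin{equation}\label{null}
(I-A)\vec X=(I-A)\vec y_s,\qquad (I+A)\vec Y=(I+A)\vec y_s.
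\end{equation}
These two vectors are uncorrelated and have covariance matrices $2v(I-A)$ and $2v(I+A)$.

Take $A=\left(\begin{smallmatrix}0&W\\W^T&0\end{smallmatrix}\right)$ with $W$ real orthogonal, and call the two groups of nodes $b_j$ and $d_j$. Equation (\ref{null}) gives
\begin{equation}\label{W}
\vec b=W\vec d^{\,\dagger}+\vec\nu,
\end{equation}
where the dagger acts on each component. The real and imaginary parts of all the $\nu_j$ are uncorrelated and have variance $2v$. We call such a vector \emph{standard noise}; a unitary matrix maps standard noise to standard noise. The case $W=I$ is a set of two-node clusters. Passing their $b$ nodes through an interferometer gives (\ref{W}) for any complex unitary $W$ as well.

Number Alice, Bob and Charlie by $j=1,2,3$ modulo 3, and give participant $j$ the nodes $b_j,d_j$. Let $Z$ be the cyclic shift, $(Zf)_j=f_{j-1}$. For a parameter $0<t\le1$ define
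\begin{equation}
\rho=\frac{1-t}{1+t},\qquad \kappa=\sqrt{1-\rho^2},\qquad \gamma=\frac{1+\rho^2}{\kappa^2}=\frac{t+t^{-1}}2 .
\end{equation}
Our six-node cluster has the weights
\begin{equation}\label{Wt}
W=(Z-\rho I)(I-\rho Z)^{-1}=\frac1{t^2+3}
\begin{pmatrix}
t^2-1&2-2t&2+2t\\
2+2t&t^2-1&2-2t\\
2-2t&2+2t&t^2-1
\end{pmatrix}.
\end{equation}
This matrix is orthogonal because $Z-\rho I=Z(I-\rho Z)^T$ and all the factors commute. At $t=1$ the state is a triangle of two-node clusters. For $t<1$ the graph is connected.

For the calculations it is convenient to introduce
\begin{equation}
B_j=(b_j+\rho d_j^\dagger)/\kappa,\qquad D_j=(d_j+\rho b_j^\dagger)/\kappa .
\end{equation}
These operators have the commutators of two independent modes of participant $j$. Multiplying (\ref{W}) by $(I-\rho Z)/\kappa$ yields
\begin{equation}\label{eta}
B_j-D_{j-1}^\dagger=\frac{\nu_j-\rho\nu_{j-1}}{\kappa}\equiv\xi_j+i\zeta_j .
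\end{equation}
With $\lambda=\sqrt{2\rho/(1+\rho^2)}<1$, we have
\begin{equation}\label{cov}
\langle\xi_j^2\rangle=\langle\zeta_j^2\rangle=2\gamma v,\qquad
\langle\xi_j\xi_k\rangle=\langle\zeta_j\zeta_k\rangle=-\lambda^2\gamma v\quad(j\ne k).
\end{equation}
The state is invariant under cyclic relabelling, so it suffices to treat one choice of participants in each scenario.

\subsection{Cyclic teleportation in both directions}

Each participant mixes the input with $b_j$ on a beam splitter, obtaining the modes
\begin{equation}
f_j=\kappa a_{in,j}-\rho b_j,\qquad o_j=\rho a_{in,j}+\kappa b_j ,
\end{equation}
and measures $f_j-d_j^\dagger$. Substituting $d_j^\dagger\simeq f_j$ gives $D_j^\dagger\simeq a_{in,j}$ and $B_j\simeq o_j$. Hence (\ref{eta}) becomes
\begin{equation}
o_j\simeq a_{in,j-1}+\xi_j+i\zeta_j .
\end{equation}
This is the transfer Alice -- Bob -- Charlie -- Alice, with errors
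\begin{equation}\label{ecyc}
(t+t^{-1},\ t+t^{-1}).
\end{equation}

Equation (\ref{W}) also implies $\vec d=W^T\vec b^{\,\dagger}-W^T\vec\nu^{\,\dagger}$. The last term is standard noise, and $W^T$ is obtained from $W$ by replacing $Z$ with $Z^{-1}$. Interchanging the roles of $b_j$ and $d_j$ therefore reverses the direction and keeps the errors.

\subsection{Exchange between two participants}

Let Alice and Bob exchange states. Charlie measures $b_3-d_3^\dagger$. The third row of (\ref{W}) then gives
\begin{equation}
d_3^\dagger\simeq\frac{1-t}2d_1^\dagger+\frac{1+t}2d_2^\dagger+\frac{t^2+3}4\nu_3 .
\end{equation}
Inserting this in the first two rows, we find
\begin{equation}
b_1-d_2^\dagger\simeq n_1\equiv\nu_1+\frac{1+t}2\nu_3,\qquad
b_2-d_1^\dagger\simeq n_2\equiv\nu_2+\frac{1-t}2\nu_3 .
\end{equation}
These two links have unequal and correlated noise. To balance them, Alice and Bob form $c_{j,\pm}=(b_j\pm d_j)/\sqrt2$ on symmetric beam splitters:
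\begin{equation}
c_{2,+}-c_{1,+}^\dagger\simeq\frac{n_2-n_1^\dagger}{\sqrt2},\qquad
c_{1,-}+c_{2,-}^\dagger\simeq\frac{n_1+n_2^\dagger}{\sqrt2}.
\end{equation}
In each numerator $\nu_3$ enters one quadrature with weight $\pm t$ and the other with weight $1$. Using one link in each direction, Alice and Bob exchange their states with errors
\begin{equation}\label{eex}
(2+t^2,\ 3)\quad\text{and}\quad(3,\ 2+t^2).
\end{equation}

\subsection{Transfer of two states to the third participant}

Let Alice and Bob send inputs with quadratures $x_a,y_a$ and $x_b,y_b$ to Charlie. We write $X(\cdot),Y(\cdot)$ for the quadratures of a mode. Charlie forms the outputs
\begin{equation}
o=\frac{b_3-\rho d_3}{\sqrt{1+\rho^2}},\qquad o'=\frac{d_3+\rho b_3}{\sqrt{1+\rho^2}}
\end{equation}
on a beam splitter. By the definitions of $B_3$, $D_3$ and $\lambda$,
\begin{align}
X(o)&=\sqrt\gamma\,[X(B_3)-\lambda^2X(D_3)],& Y(o)&=Y(B_3)/\sqrt\gamma,\\
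X(o')&=X(D_3)/\sqrt\gamma,& Y(o')&=\sqrt\gamma\,[Y(D_3)+\lambda^2Y(B_3)].
\end{align}
The senders measure three quadratures each:
\begin{align}
\text{Alice:}\quad&x_a-X(B_1)/\sqrt\gamma,&&y_a+\sqrt\gamma\,[Y(B_1)+\lambda Y(D_1)],&&X(D_1)-\lambda X(B_1);\\
\text{Bob:}\quad&y_b+Y(D_2)/\sqrt\gamma,&&x_b-\sqrt\gamma\,[X(D_2)-\lambda X(B_2)],&&Y(B_2)+\lambda Y(D_2).
\end{align}
The operators in each row commute. An orthonormal basis of a space of commuting quadratures consists of the $x$ quadratures of orthogonal modes, so each row can be measured with a passive interferometer and homodyne detectors. From (\ref{eta}) we obtain
\begin{align}
X(o)&\simeq x_b+\sqrt\gamma\,(\xi_3+\lambda\xi_2+\lambda^2\xi_1),&Y(o)&\simeq y_b+\zeta_3/\sqrt\gamma,\\
X(o')&\simeq x_a-\xi_1/\sqrt\gamma,&Y(o')&\simeq y_a+\sqrt\gamma\,(\zeta_1+\lambda\zeta_2+\lambda^2\zeta_3).
\end{align}
By (\ref{cov}), the three-term errors have variance $2\gamma^2(1+\lambda^2)(1-\lambda^3)v$. Since $\gamma^2=1/(1-\lambda^4)$, the errors are
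\begin{equation}\label{etwo}
\Bigl(2+\frac{2\lambda^2}{1+\lambda},\ 2\Bigr)\quad\text{and}\quad\Bigl(2,\ 2+\frac{2\lambda^2}{1+\lambda}\Bigr).
\end{equation}
The larger entry is below 3, so $\varepsilon_k<\sqrt6$ in this scenario.

Combining (\ref{ecyc}), (\ref{eex}) and (\ref{etwo}), the full protocol has
\begin{equation}\label{max}
\varepsilon=\max\bigl\{t+t^{-1},\ \sqrt{6+3t^2}\bigr\}.
\end{equation}
On $(0,1]$ the first function decreases and the second increases. They meet when $2t^4+4t^2=1$, so the minimum is
\begin{equation}\label{e6}
\varepsilon_6=\sqrt{3+\tfrac32\sqrt6}\approx2.583,\qquad\text{at}\quad t_*^2=\frac{\sqrt6-2}2 .
\end{equation}
Section \ref{sec:six} shows that no six-node resource does better.

\section{Tridirectional teleportation protocol with nine nodes}

Take the triangle of two-node clusters ($t=1$) and add the three-mode state of \cite{vLB}, one node per participant. That state is (\ref{null}) with $A_{jk}=2/3-\delta_{jk}$. Its differences $X_j-X_k$ have variance $2v$, and $Y_1+Y_2+Y_3$ has variance $3v$.

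The triangle alone performs both cyclic transfers and every two-to-one transfer with errors $(2,2)$. For an exchange, the idle participant measures $Y$ on the added node. The other two then hold independent links with errors $(2,2)$ and $(2,3)$. Each of them mixes their two ends on a symmetric beam splitter, which produces two links with errors $(2,5/2)$. Thus
\begin{equation}
\varepsilon=\sqrt5\approx2.236 .
\end{equation}
In comparison, the nine-node scheme of \cite{NK} has $\varepsilon^2=3+2g^2+g^{-2}$, so that $\varepsilon\ge1+\sqrt2\approx2.414$ for every weight $g$.

\section{Multidirectional teleportation protocols for $N$ participants}

Label $N\ge3$ participants by residues modulo $N$. The three scenarios become the following:
\begin{enumerate}
\item[(a)] every participant $j$ sends a state to $j+h$, for any chosen $h\ne0$;
\item[(b)] any two participants exchange states;
\item[(c)] any two participants send their states to any third.
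\end{enumerate}
For $N=3$ this is exactly TQT.

\subsection{Cluster states built from conference matrices}\label{sec:conf}

A symmetric conference matrix $C$ of order $p$ has zero diagonal, other entries $\pm1$, and $C^2=(p-1)I$. Such matrices exist for $p=2$, and for $p=q+1$ whenever $q\equiv1\pmod4$ is a prime power \cite{Paley}. Consider the $p$-node state (\ref{null}) with
\begin{equation}
A=\theta C,\qquad\theta=1/\sqrt{p-1}.
\end{equation}
Choose any two nodes, say 1 and 2, and put $c=C_{12}$. With $\vec e_j$ the coordinate vectors,
\begin{align}
(\vec e_2-c\vec e_1)^T(I-A)\vec X&=(1+\theta)(X_2-cX_1)-\theta\sum_{l>2}(C_{2l}-cC_{1l})X_l,\\
(\vec e_2+c\vec e_1)^T(I+A)\vec Y&=(1+\theta)(Y_2+cY_1)+\theta\sum_{l>2}(C_{2l}+cC_{1l})Y_l .
\end{align}
By (\ref{null}), both operators contain only squeezed quadratures and have variance $4(1+\theta)v$. Since $C_{2l}=\pm C_{1l}$, each node $l>2$ appears in exactly one of the two sums. Its owner measures the quadrature that appears. Dividing by $1+\theta$, we obtain a link between $a_2$ and $ca_1$ with
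\begin{equation}\label{econf}
e_x=e_y=\frac4{1+1/\sqrt{p-1}} .
\end{equation}

With $p=N$ this already improves the network with one mode per participant. Write $v=e^{-2r}/4$. For coherent inputs, (\ref{econf}) gives a fidelity above $1/(1+2e^{-2r})$ at every admissible $N$. The optimal symmetric pure state of \cite{AI} with mean squeezing $r$ gives $1/(1+\eta_N)$ with $\eta_N^2=N/(2e^{4r}+N-2)$, which tends to the classical value $1/2$ as $N$ grows.

To realize (a)--(c) we use a cyclic difference family. This is a list of $p$-element sets of residues modulo $N$ such that each nonzero residue occurs exactly once as a difference of two elements of one set. The list has $(N-1)/(p(p-1))$ sets. We call their translates blocks, and distribute two copies of the $p$-node state among the members of each block.

Any two participants lie in a common block. Scenarios (b) and (c) need only two links, for which the two copies suffice. In scenario (a), write $h=j''-j'$ with $j',j''$ in one set of the list. The pair $(j,j+h)$ lies in the translate of that set by $j-j'$. Different senders therefore use different blocks, and all $N$ links can be made at once. Altogether
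\begin{equation}\label{family}
M=\frac{2N(N-1)}{p-1},\qquad\varepsilon=\frac4{1+1/\sqrt{p-1}} .
\end{equation}

Cyclic difference families exist in the following cases:
\begin{itemize}
\item $p=2$ and $N$ odd, with the sets $\{0,j\}$, $1\le j\le(N-1)/2$;
\item $p=q+1$ and $N=q^2+q+1$, with $q$ a prime power \cite{Singer};
\item any fixed $p$ and all sufficiently large primes $N\equiv1\pmod{p(p-1)}$ \cite{Wilson}.
\end{itemize}
The case $p=2$, $N=3$ is the scheme of six two-node clusters in \cite{NK}. For $N=31$ and $p=6$, the single set $\{0,1,3,8,12,18\}$ gives $\varepsilon=5-\sqrt5\approx2.76$ with 372 oscillators. Two-node clusters for all ordered pairs would take 1860.

\subsection{Four nodes per participant}\label{sec:four}

Let $F_{jk}=e^{2\pi ijk/N}/\sqrt N$. Prepare two independent states of the form (\ref{W}),
\begin{equation}
\vec b=F\vec d^{\,\dagger}+\vec\nu,\qquad\vec b'=F^\dagger\vec d'^{\,\dagger}+\vec\nu',
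\end{equation}
and give participant $j$ the nodes $b_j,d_j,b_j',d_j'$. For $\Lambda={\rm diag}(e^{2\pi ijh/N})$, summing a geometric series gives
\begin{equation}\label{fourier}
(F^\dagger\Lambda F)_{jk}=\delta_{j,k+h},\qquad(F\Lambda^\dagger F)_{jk}=\delta_{j+k,h}.
\end{equation}

For scenario (a), every participant measures $\Lambda_{jj}b_j-b_j'^\dagger$. Since $\vec b'^{\,\dagger}=F\vec d'+\vec\nu'^{\,\dagger}$,
\begin{equation}
\vec d'\simeq F^\dagger\Lambda F\vec d^{\,\dagger}+F^\dagger(\Lambda\vec\nu-\vec\nu'^{\,\dagger}).
\end{equation}
This links $d_j$ to $d'_{j+h}$ for all $j$ at once. The noise is a sum of two independent standard noises, so the errors are $(4,4)$.

For (b) and (c) the two states are used separately. Every participant measures $\Lambda_{jj}^*b_j-b_j^\dagger$, which is a multiple of a single quadrature. Using $\vec b^{\,\dagger}=F^\dagger\vec d+\vec\nu^{\,\dagger}$ and the standard noise $\vec\mu=F^\dagger\vec\nu$, we get from (\ref{fourier})
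\begin{equation}
d_j\simeq d_{h-j}^\dagger+\mu_{h-j}-\mu_j^\dagger .
\end{equation}
The choice $h=j+k$ links any two distinct participants $j,k$ with errors $(4,4)$. The primed state, with $F$ and $\Lambda$ replaced by their complex conjugates, supplies a second link between any pair. All three scenarios are thus realized with
\begin{equation}\label{efour}
M=4N,\qquad\varepsilon=4 .
\end{equation}

Entanglement swapping \cite{swap} through a central participant also gives error 4, but that participant must hold $2(N-1)$ nodes (compare \cite{BSSW}). If everyone holds at most four ends of two-node clusters, at most $4\cdot3^{\ell-1}$ participants lie at distance $\ell$ from a given one. The worst error of swapping along paths then grows at least as $\log N$.

\section{Effectiveness and optimality of the protocols}

We now prove lower bounds for every resource (\ref{resource}) and every linear protocol.

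\subsection{Constraints imposed by locality}

Expand $u_k,w_k$ in the node quadratures, and let $u_k^P,w_k^P$ be the parts belonging to participant $P$. Let $\|\cdot\|$ be the Euclidean norm of the coefficients. An interferometer acts orthogonally on quadratures, so
\begin{equation}
e_x=\|u_k\|^2=\sum_P\|u_k^P\|^2,\qquad e_y=\|w_k\|^2=\sum_P\|w_k^P\|^2 .
\end{equation}

Let $s(k)$ and $r(k)$ be the sender and the receiver of state $k$. Split both sides of (\ref{inout}) by participant. The part of the left side at $P$ consists of quadratures measured by $P$, plus a quadrature of an unmeasured output mode if $P=r(k)$. Measured quadratures commute with each other and with the unmeasured modes. The part of the right side is $u_k^P$ or $w_k^P$, plus an input quadrature if $P=s(k)$. Equating the commutators of these parts gives
\begin{equation}\label{comm}
[u_k^P,u_l^P]=[w_k^P,w_l^P]=0,\qquad
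[u_k^P,w_l^P]=\frac i2\,\delta_{kl}\bigl(\delta_{P,r(k)}-\delta_{P,s(k)}\bigr).
\end{equation}

The proofs below use only (\ref{comm}) and the fact that $u_k,w_k$ are combinations of $\vec y_s$. Both properties survive multiplying $u_k$ and dividing $w_k$ by the same number. We may therefore assume $\|u_k\|^2=\|w_k\|^2=\varepsilon_k$. Note also that $w_k\to-w_k$ interchanges $s(k)$ and $r(k)$ in (\ref{comm}).

Write $u_k+iw_k=\vec c_k^{\,T}\vec y_s$. From $\vec y_s=(U^\dagger\vec a-U^T\vec a^{\,\dagger})/2i$ we find
\begin{equation}
u_k+iw_k=\beta_k^T\vec a-\alpha_k^T\vec a^{\,\dagger},\qquad
\alpha_k=\frac{U\vec c_k}{2i},\qquad\beta_k=S\alpha_k,\qquad\|\alpha_k\|^2=\frac{\varepsilon_k}2 .
\end{equation}
Here $S=U^*U^\dagger$ is a unitary matrix that depends only on the resource. Let $\Pi_P$ project onto the nodes of $P$. Evaluating the commutator of $u_l^P+iw_l^P$ with $u_k^P-iw_k^P$ by (\ref{comm}) gives
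\begin{equation}\label{flow}
\beta_k^\dagger\Pi_P\beta_l-\alpha_k^\dagger\Pi_P\alpha_l=\delta_{kl}\bigl(\delta_{P,r(k)}-\delta_{P,s(k)}\bigr).
\end{equation}
Taking $l=k$ and $P=s(k)$ shows that $\|\alpha_k\|\ge1$. Hence $\varepsilon\ge2$, however many oscillators are used.

\subsection{Trade-off between the error and the number of oscillators}

\emph{Every $M$-node resource that allows any two of $N$ participants to exchange states satisfies}
\begin{equation}\label{tradeoff}
\varepsilon\ge\frac4{1+\sqrt{M/(2N(N-1))}} .
\end{equation}

To prove this, note that the squared Frobenius norms of the blocks $S_{QP}=\Pi_QS\Pi_P$ add up to $M$. Some pair $P\ne Q$ therefore has $\|S_{QP}\|_F^2\le M/(N(N-1))$. Suppose that $K$ states are transmitted between $P$ and $Q$. By changing signs of the $w_k$, we may regard all of them as going from $P$ to $Q$. Let $\alpha$ be the matrix with columns $\alpha_1,\dots,\alpha_K$. Equation (\ref{flow}) at $P$ and at $Q$ gives
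\begin{equation}\label{H}
\alpha^\dagger H\alpha\ge2I,\qquad H=\Pi_P+S^\dagger\Pi_QS .
\end{equation}
Multiplying $\alpha$ on the right by a unitary matrix, we make its columns orthogonal. This preserves (\ref{H}) and the sum $\sum_k\|\alpha_k\|^2\le K\varepsilon/2$.

The nonzero eigenvalues of $H$ are those of the Gram matrix $\left(\begin{smallmatrix}I&S_{QP}^\dagger\\S_{QP}&I\end{smallmatrix}\right)$. Those exceeding one equal one plus a singular value of $S_{QP}$. The $K$ largest eigenvalues therefore add up to at most $K+\sqrt K\|S_{QP}\|_F$. By the Cauchy--Schwarz inequality, (\ref{H}) and the variational principle,
\begin{equation}
\frac{4K}{\varepsilon}\le\sum_k\frac2{\|\alpha_k\|^2}\le\sum_k\frac{\alpha_k^\dagger H\alpha_k}{\|\alpha_k\|^2}\le K+\sqrt{\frac{KM}{N(N-1)}} .
\end{equation}
Setting $K=2$ proves (\ref{tradeoff}). This has four consequences.
\begin{itemize}
\item Every member of the family (\ref{family}) attains (\ref{tradeoff}) with equality, and so is exactly optimal.
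\item The value $\varepsilon=2$ requires $M\ge2N(N-1)$, which is twelve oscillators for TQT.
\item Any resource with $M=o(N^2)$ has $\varepsilon\ge4-o(1)$. The error (\ref{efour}) is thus asymptotically optimal even among much larger resources.
\item With $K=1$ and $M=N=p$, the same inequality shows that (\ref{econf}) is optimal for teleporting one state with one mode per participant.
\end{itemize}

\subsection{Optimality of the six-node state}\label{sec:six}

\emph{TQT requires at least six nodes, and every six-node resource for TQT has $\varepsilon\ge\varepsilon_6$.}

We use three facts about two-mode systems, with the vacuum covariance matrix normalized to $I$.
\begin{enumerate}
\item[(i)] Single-mode symplectic maps bring any pure two-mode Gaussian state to a two-mode squeezed vacuum \cite{BR}.
\item[(ii)] The sum of the values of a positive quadratic form on a symplectic basis is at least $2\Sigma$, where $\Sigma$ is the sum of its symplectic eigenvalues \cite{BJ}.
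\item[(iii)] If the form has the matrix $G=\left(\begin{smallmatrix}G'&J\\J^T&G''\end{smallmatrix}\right)$ in canonical coordinates, with $2\times2$ blocks, then $\Sigma^2=\det G'+\det G''+2\det J+2\sqrt{\det G}$ \cite{SID}.
\end{enumerate}

Consider first the cyclic scenario, with state $j$ going from $j-1$ to $j$. By (\ref{comm}), the parts of $(u_j,w_j)$ and $(u_{j+1},-w_{j+1})$ at participant $j$ are two canonical pairs. Each participant therefore needs two nodes, and $M\ge6$.

Let $M=6$. These four operators then form a basis of the quadratures of participant $j$. The parts of $u_{j-1},w_{j-1}$ at $j$ commute with this basis and so vanish. The six errors are linearly independent, so they span all combinations of $\vec y_s$. Describe such a combination by its coefficients $z_j\in\mathbb R^2$ on $(u_j,w_j)$, $j=1,2,3$. Its part at participant $j$ depends only on $(z_j,z_{j+1})$. The commutator of two such parts is $i/2$ times
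\begin{equation}
\omega_j=z_j\wedge z_j'-z_{j+1}\wedge z_{j+1}',
\end{equation}
where $\wedge$ denotes the $2\times2$ determinant.

The squared norm of the part at $j$ is four times its variance in the vacuum of the two nodes. By (i), it has the form
\begin{equation}\label{G}
G_j=\gamma_j\bigl(|R_jz_j|^2+|T_jz_{j+1}|^2\bigr)-2\sigma_j\,(R_jz_j)\cdot(T_jz_{j+1}).
\end{equation}
Here $R_j,T_j$ are real matrices of determinant one, $\gamma_j=(t_j^{-1}+t_j)/2$, $\sigma_j=(t_j^{-1}-t_j)/2$, and $0<t_j\le1$. Relabel the participants cyclically so that $\gamma_3$ is the smallest of the $\gamma_j$, and put $t=t_3$.

In the cyclic scenario the errors of state $j$ have covariance matrix $v(\gamma_jR_j^TR_j+\gamma_{j-1}T_{j-1}^TT_{j-1})$. The product of its diagonal entries is at least its determinant. Minkowski's determinant inequality then gives
\begin{equation}\label{lb1}
\varepsilon\ge\gamma_j+\gamma_{j-1}\ge t+t^{-1}.
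\end{equation}

Now take any protocol for the exchange between participants 1 and 2, and let $\mathcal L$ be the span of its four errors. By (\ref{comm}), $\omega_1$ is nondegenerate on $\mathcal L$. Thus $(z_1,z_2)$ are coordinates on $\mathcal L$, and $z_3=\Gamma z_1+\Gamma'z_2$ there for some matrices $\Gamma,\Gamma'$. Also by (\ref{comm}), $\omega_3$ vanishes on $\mathcal L$, that is, $z_3\wedge z_3'=z_1\wedge z_1'$. Setting $z_2=z_2'=0$ gives $\det\Gamma=1$. Setting $z_2=z_1'=0$ then gives $\Gamma'=0$.

On $\mathcal L$, therefore, $G_3$ is a form in $z_1$ alone, or equally in $z_3$ alone. Since $\gamma_3-\sigma_3=t$, we have $G_3\ge t(|R_3\Gamma z_1|^2+|T_3z_1|^2)$. By Minkowski's inequality the determinant of $G_3/2$ is at least $t^2$.

Split the total squared norm as $(G_1+G_3/2)+(G_2+G_3/2)$. For $j=1,2$, the form $G_j+G_3/2$ has, in suitable canonical coordinates, the blocks
\begin{equation}
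G'=\gamma_jI+E,\qquad G''=\gamma_jI,\qquad J=-\sigma_j\,{\rm diag}(1,-1),
\end{equation}
where $E>0$ and $\det E\ge t^2$. Hence ${\rm Tr}\,E\ge2t$ and $\det G'\ge(\gamma_j+t)^2$. The full determinant is $\det(I+\gamma_jE)\ge(1+\gamma_jt)^2$. By (iii) and $\gamma_j\ge\gamma_3$,
\begin{equation}
\Sigma^2\ge(\gamma_j+t)^2+\gamma_j^2-2\sigma_j^2+2(1+\gamma_jt)=4+4\gamma_jt+t^2\ge6+3t^2 .
\end{equation}
Up to signs, the four errors form a symplectic basis of $\mathcal L$ for $\omega_1$, and also for $\omega_2=-\omega_1$. Their squared norms add up to at most $4\varepsilon$. Applying (ii) to both forms gives
\begin{equation}\label{lb2}
\varepsilon\ge\sqrt{6+3t^2}.
\end{equation}
Inequalities (\ref{lb1}) and (\ref{lb2}) bound $\varepsilon$ below by the function in (\ref{max}), whose minimum is $\varepsilon_6$. This completes the proof.

\subsection{Cyclic teleportation in an arbitrary order}

The two directions of TQT can also be generalized by requiring all $(N-1)!$ cyclic orders of the participants. In contrast with Sec.~\ref{sec:four}, the error and the number of nodes per participant cannot then both stay bounded.

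\emph{If each participant holds at most $m\ge2$ nodes and every cyclic order is available, then}
\begin{equation}\label{perm}
\varepsilon\ge\frac{\ln(N/4)}{\ln(2m)}-4 .
\end{equation}
\emph{For large $N$ and $\log_2^2N\le m\le N$, the optimal error is $\Theta(\log N/\log m)$.}

The proof adapts two ideas from quantum query complexity: the averaging used to implement transducers \cite{BJY}, and the counting of dimensions of polynomial spaces \cite{FGGS}. A dimension count also underlies the qubit bound of \cite{BSSW}.

Fix a cyclic order $\pi$, with state $k$ going from $k$ to $\pi(k)$. By (\ref{flow}), the families of vectors $(\Pi_PS\alpha_k,\delta_{P,k})$ and $(\Pi_P\alpha_k,\delta_{P,\pi(k)})$ have the same Gram matrix. A unitary matrix of size at most $m+1$ therefore maps the first family to the second. The direct sum of these matrices over $P$ is a unitary $V$ on $\mathbb C^M\oplus\mathbb C^N$ with
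\begin{equation}
\begin{pmatrix}V_{11}&V_{12}\\V_{21}&V_{22}\end{pmatrix}
\begin{pmatrix}S\alpha_k\\ \vec e_k\end{pmatrix}=
\begin{pmatrix}\alpha_k\\ \vec e_{\pi(k)}\end{pmatrix}.
\end{equation}
The nonzero entries of $V$ lie in at most $N(m+1)^2$ positions, which do not depend on $\pi$. Put $O=V_{11}S$ and $L=V_{21}S$. Then
\begin{equation}
(I-O)\alpha_k=V_{12}\vec e_k,\qquad\vec e_{\pi(k)}=L\alpha_k+V_{22}\vec e_k,\qquad O^\dagger O+L^\dagger L=I .
\end{equation}

Let $K=\lfloor\varepsilon/2\rfloor+2\ge3$, and define
\begin{equation}\label{phi}
\phi_k=V_{22}\vec e_k+\frac1K\sum_{n=0}^{K-1}\sum_{l=0}^{n-1}LO^lV_{12}\vec e_k
=\vec e_{\pi(k)}-\frac1K\sum_{n=0}^{K-1}LO^n\alpha_k .
\end{equation}
The terms $\|LO^n\alpha_k\|^2=\|O^n\alpha_k\|^2-\|O^{n+1}\alpha_k\|^2$ add up to at most $\varepsilon/2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\|\phi_k-\vec e_{\pi(k)}\|^2\le\frac{\varepsilon}{2K}\le1-\frac1K .
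\end{equation}
So the squared cosine of the angle between $\phi_k$ and $\vec e_{\pi(k)}$ is at least $1/K$. For the tensor products $\Phi_\pi=\bigotimes_k\phi_k$ and $\Psi_\pi=\bigotimes_k\vec e_{\pi(k)}$, it is at least $K^{-N}$.

By the first expression in (\ref{phi}), $\Phi_\pi$ is a vector-valued polynomial of degree at most $NK$ in the entries of $V$. Its coefficients depend only on the resource and on $K$. All the $\Phi_\pi$ thus lie in one subspace, whose dimension is at most the number of monomials. The $\Psi_\pi$ are orthonormal, so their squared projections on this subspace add up to at most its dimension. Therefore
\begin{equation}
\frac{(N-1)!}{K^N}\le\binom{N(m+1)^2+NK}{NK}\le\Bigl[e\Bigl(1+\frac{(m+1)^2}K\Bigr)\Bigr]^{NK}.
\end{equation}
We take the $N$th root and use $N!\ge(N/e)^N$, the bound $e\,n^{1/n}<4$ for $n=N$ and $n=K$, and $1+(m+1)^2/3\le m^2$. The result is $N/4\le(2m)^{2K}$. Since $2K\le\varepsilon+4$, this proves (\ref{perm}). Together with $\varepsilon\ge2$ it gives $\varepsilon=\Omega(\log N/\log m)$.

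The matching construction is classical routing. Every permutation of the words of length $\ell$ over $n$ letters is a product of $2\ell-1$ permutations that change only the letter in position $1,2,\dots,\ell,\dots,2,1$, respectively \cite{Benes}. Take $n=\lfloor m^{1/4}/3\rfloor$ and $\ell=\lceil\log_nN\rceil$, and assign between one and $n$ words to each participant. For each stage, supply a two-node cluster for every ordered pair of words that differ only in the position of that stage. Each participant then holds at most $4\ell n^2\le m$ nodes, because $\ell\le2\sqrt m$. Swapping along the routes realizes any cyclic order with $\varepsilon\le2(2\ell-1)=O(\log N/\log m)$.

\subsection{Comparison of the three-party schemes}

Table \ref{tab} collects the results for TQT.

\begin{table}[h]
\caption{Error variances in units of $v$, up to the order of the two quadratures.}\label{tab}
\begin{tabular}{lccccc}
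\hline
Resource&$M$&Cyclic&Exchange&Two to one&$\varepsilon$\\
\hline
Twelve-node cluster \cite{NK}&12&$(3,5)$&$(3,5)$&$(3,5)$&3.87\\
Three three-node clusters, $g=1$ \cite{NK}&9&$(2,3)$&$(2,3)$&$(2,3)$&2.45\\
Six two-node clusters \cite{NK}&12&$(2,2)$&$(2,2)$&$(2,2)$&2\\
\hline
Six nodes, $t=1$&6&$(2,2)$&$(3,3)$&$(2,2)$&3\\
Six nodes, $t=t_*$&6&$(2.58,2.58)$&$(2.22,3)$&$(2,2.71)$&2.58\\
Nine nodes&9&$(2,2)$&$(2,2.5)$&$(2,2)$&2.24\\
\hline
\end{tabular}
\end{table}

At equal squeezing no linear protocol can go below $\varepsilon=2$. At equal energy, however, six nodes are more accurate than twelve. A squeezed vacuum with $z=1/(4v)$ contains $(z+z^{-1}-2)/4$ photons on average. Six oscillators with $z'=1/(4v')$ have the same total photon number as twelve with parameter $z$ if
\begin{equation}
z'+1/z'-2=2(z+1/z-2).
\end{equation}
The left side increases with $z'$. Hence $z'>3z/2$ exactly when $3z^2-12z+8>0$, which for $z>1$ means $z>2+2/\sqrt3\approx3.155$. This holds from 5~dB of squeezing upward.

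Every error variance of the six-node scheme at $t=t_*$ is then at most $3v'<2v$. The scheme is thus better in both quadratures and in all three scenarios. It also has a lower failure probability of error correction with the code of \cite{GKP}, the criterion used in \cite{NK}, since that probability increases with each variance. For strong squeezing $v'/v\to1/2$, and the ratio of the worst-case errors tends to $\varepsilon_6/4\approx0.65$. The price is that each oscillator must be squeezed by up to 3~dB more.

\section{Conclusion}

We have shown that all three TQT scenarios can be realized with six squeezed oscillators and no fewer. The cluster state with weights (\ref{Wt}) at $t=t_*$ has the smallest error possible with six nodes. From 5~dB of squeezing upward it is more accurate than the best earlier scheme of the same mean photon number.

For $N$ participants, the error obeys the trade-off (\ref{tradeoff}), and conference-matrix cluster states attain it exactly for infinitely many pairs $(N,M)$. Four nodes per participant suffice for all cyclic shifts, exchanges and two-to-one transfers, with an error that does not grow with $N$. Requiring every cyclic order raises the optimal error to order $\log N/\log m$ for $\log_2^2N\le m\le N$.

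The lower bounds concern linear protocols with equally squeezed oscillators, unit gain and cancellation of the antisqueezed quadratures. They do not cover non-Gaussian operations or gains tuned to a particular finite squeezing, and losses were not considered. For three participants and $7\le M\le11$, we have bounds but have not determined the exact optimum.

\end{document}
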